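# Realising geometric transitions: interpolating solutions for the Maldacena-Nuñez geometries

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mac Conamhna associated a singular Calabi-Yau metric to each of three $AdS$ solutions of Maldacena and Nuñez, and conjectured that each pair is joined by a supersymmetric solution of supergravity. Such solutions are proved to exist in all three cases, for every brane charge and every Calabi-Yau scale. They are smooth at the bolt, have a Maldacena-Nuñez throat, and converge to the Calabi-Yau vacuum far from the branes. In the $\mathcal N=2$ case any finite number of throats is allowed, and the solution is unique. Contrary to the original expectation, the branes do not excise the singular end of the Calabi-Yau. In the $\mathcal N=2$ case no solution of the ansatz with these asymptotics is complete.

## 1 Introduction and main idea

For D3 branes at the tip of a Calabi-Yau cone, one harmonic function gives a solution containing both the cone and the $AdS$ throat. For wrapped branes the corresponding problem is non-linear. Maldacena and Nuñez [1] found the throats of M5 branes on a hyperbolic curve in a two-fold and in a three-fold, and of D3 branes on such a curve in a three-fold. Following [2], we call them MN(I), MN(II) and MN(III).

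Mac Conamhna [2] placed each throat in an ansatz for the wrapped-brane equations [3, 4, 5], found a Calabi-Yau metric in the same ansatz, and conjectured that a solution interpolates between the two. The IIB case was developed with Gauntlett in [6], and the conjecture was extended to other cycles in [7].

To our knowledge none of these interpolations has been constructed. The flows of [1], and the existence results of Anderson, Beem, Bobev and Rastelli [8], stay inside the near-horizon limit. Lunin [9] has argued perturbatively for the existence of related brane solutions. Foscolo and Garcia-Fernandez [10] recently proved the existence of asymptotically conical IIB solutions of five-brane type, in a problem of cohomogeneity one. Here we solve the partial differential equations for all three pairs of [2], with no restriction on the charge.

Let $y\in\mathbb R^n$ be the overall transverse coordinates, with $n=3,1,2$ for MN(I), (II), (III). Let $\Delta$ be the Laplacian in $y$. Let $\sigma\ge0$ be a radial coordinate normal to the curve, so that $\sigma=0$ is the bolt, and put
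$$x=\sigma^2,\qquad \mathcal R=\partial_\sigma^2-\sigma^{-1}\partial_\sigma=4x\,\partial_x^2 .$$
The unit $S^2$ and $H^2$ have volume forms $\mathrm{Vol}_S=dP$ and $\mathrm{Vol}_H=dP'$. Each Calabi-Yau will occupy $0\le\sigma<1$, with its singularity at $\sigma=1$. The branes sit at finitely many points of $\{\sigma=0\}$ in the $(\sigma,y)$ half-space, which we call centres.

We say that a solution *interpolates* if its metric and flux have the following properties.

1. They are smooth on $0\le\sigma<1$ away from the centres.
2. As $|y|\to\infty$ they converge with all derivatives to the Calabi-Yau vacuum, on $\sigma\le\sigma_1$ for each $\sigma_1<1$.
3. Under dilatation towards a centre they converge locally, with all derivatives, to the $AdS$ solution, over the whole of its internal space.

This is stronger than Definition 1 of [7].

For MN(I) the ansatz of [2], with $\sigma=u$, is
$$ds^2=L^{-1}\Big[ds^2(\mathbb R^{1,3})+\tfrac F2ds^2(H^2)\Big]+L^2\Big[F^{-1}\big(d\sigma^2+\sigma^2(d\psi-P')^2\big)+dy^2\Big],\tag{1.1}$$
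$$\Delta F+2x(F^2)_{xx}=0,\qquad L^3=-FF_x .\tag{1.2}$$
The Calabi-Yau of scale $m$ is $F=m\sqrt{1-x}$. MN(I) with charge $N$ is
$$F_*^N=\frac{4N^2}{x+\sqrt{x^2+16N^2|y|^2}} .\tag{1.3}$$

**Theorem 1.** *Let $h=m+\sum_iN_i/|y-y_i|$, a finite sum with $m,N_i>0$ and distinct $y_i$. There is exactly one solution of (1.2) on $(0,1)\times\mathbb R^3$ with $F,L>0$ such that, for $y\neq y_i$, $F\to h$ as $x\to0$ and $F\to0$ as $x\to1$. It satisfies*
$$m\sqrt{1-x}\le F\le h\sqrt{1-x},\tag{1.4}$$
*and it interpolates between the Calabi-Yau and MN(I) throats of charges $N_i$.*

For MN(II) and MN(III) we use two potentials $a(\sigma,y)$ and $b(\sigma,y)$. With $X=a-b$ and $\eta=d\psi+P-P'$, the metric is
$$ds^2=L^{-1}\Big[ds^2(\mathbb R^{1,5-2n})+\frac{Xa_\sigma}{\sigma}ds^2(H^2)+\frac{Xb_\sigma}{\sigma}ds^2(S^2)+a_\sigma b_\sigma\Big(\frac{d\sigma^2}{\sigma^2}+\eta^2\Big)+\mathcal H\,dy^2\Big],\tag{1.5}$$
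where $\mathcal H=L^{4-n}=Xa_\sigma b_\sigma/\sigma^2$. For $n=1$ this is the ansatz of [2], with $u^2=4\sqrt3\,\sigma$, $F_1=\sqrt3X/\sigma$ and $F_2=\sqrt3a_\sigma$. In both theories the supergravity equations reduce to
$$\Delta a+X\mathcal Ra+a_\sigma^2=0,\qquad \Delta b+X\mathcal Rb-b_\sigma^2=0 .\tag{1.6}$$

The source is $g_0=N|y|$ for $n=1$, and $g_0=N\log|y|$ for $n=2$. Choose a smooth, radial, compactly supported $\phi\ge0$ of unit integral, spread widely enough that
$$g_1=m+g_0*\phi\qquad\text{satisfies}\qquad j:=\Delta g_1<m^2/24 .\tag{1.7}$$
This is possible for all $m,N>0$. Note that $j\ge0$, and that $g_1-g_0\ge m$ with equality for large $|y|$.

**Theorem 2.** *For $n=1,2$ and all such $m,N,\phi$, the system (1.6) has a solution on $(0,1)\times\mathbb R^n$, radial in $y$, with $X,a_\sigma,b_\sigma>0$. Both potentials tend to $g_0$ as $\sigma\to0$ with $y\ne0$, and to $g_1$ as $\sigma\to1$. The solution interpolates between the Calabi-Yau three-fold of [2] and MN(II) if $n=1$, or MN(III) if $n=2$.*

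In [2, 7] the interpolation was also expected to be globally smooth. This fails in the following sense.

**Theorem 3.**

*(i) Let a solution of (1.2) with $F,L>0$ be defined on any relatively open subset of $\{x\ge0\}$ containing a region $\{x\le\delta,\ |y|\ge R_0\}$. Suppose $F\to m\sqrt{1-x}$ uniformly in that region as $|y|\to\infty$. Then the internal seven-metric is incomplete.*

*(ii) No solution of (1.6) with $X,a_\sigma,b_\sigma>0$ whose $X$ tends to its Calabi-Yau value, locally uniformly on $0<\sigma<1$, extends to a slab $\{0<\sigma<\sigma_2,\ |y|>R_0\}$ with $\sigma_2>1$.*

*(iii) In the solutions of Theorems 1 and 2, $\sigma=1$ lies at finite distance.*

The main difficulty is Theorem 2, since we have no general comparison principle for the system (1.6). It was observed in [2] that MN(II) lies in the scalar truncation $F_1=F_2$, while the Calabi-Yau does not. Our main idea is that the departure from this truncation,
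$$D=\sigma a_\sigma-X,$$
obeys a homogeneous linear equation with a maximum principle. This forces $D$ to die away in the throat, where a scalar comparison argument identifies the limit.

Section 2 proves Theorem 1 and sets up the analytic tools. Section 3 proves Theorem 2, and section 4 proves Theorem 3. Section 5 concludes.

## 2 The $\mathcal N=2$ M-theory solution

In this section only, $\eta=d\psi-P'$. For (1.1) we have $LJ=-\frac12d_4(F\eta)$, where $d_4$ acts at fixed $y$, and the torsion conditions hold as in [2]. Up to sign, the four-form $\star_7L^2d(L^{-2}J)$ is
$$\tfrac12\star_ydy^i\wedge d_4(\partial_iF\,\eta)+\sigma\partial_\sigma(L^3)\,\mathrm{Vol}_y\wedge\eta .$$
It is closed when (1.2) holds, so spherical symmetry in $y$ is not required.

**Tools.** We will often use the following standard estimate.

**(E)** Suppose that $v$ is bounded and $|\Delta v+Xv_{\sigma\sigma}|\le C(1+|\nabla v|^2)$, with $X$ between two positive constants. Then $v$ satisfies a Hölder estimate, in the interior and up to a boundary $\sigma=\text{const}$ carrying smooth data. This follows from the weak Harnack inequalities [11, Theorems 9.22 and 9.27] applied to exponentials of $v$; see [12]. For us $X$ is $F$ or $a-b$, so it is then Hölder continuous too. The $W^{2,p}$ estimates, with the gradient term absorbed by interpolation [13], and the Schauder estimates then bound all derivatives.

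**Lemma 1.** *Let $w$ be $C^1$ on a compact connected domain, with $w\le0$ on its non-empty boundary. Suppose $\operatorname{div}(\mathsf A\nabla w+\mathsf bw)\ge0$ where $w>0$, with $\mathsf A,\mathsf b$ bounded and $\mathsf A$ uniformly positive. Then $w\le0$.*

*Proof.* This is the argument of [11, Theorem 10.7]. Testing with $w_+/(w_++\delta)$ bounds $\nabla\log(1+w_+/\delta)$ in $L^2$, independently of $\delta$. Apply the Poincaré inequality and let $\delta\to0$. ∎

**Lemma 2.** *On $(\epsilon,\sigma_0]\times B$, with $B$ a ball and $0\le\epsilon<\sigma_0\le1$, let $v\geq0$ be bounded and vanish continuously at $\sigma=\epsilon$. Suppose $\Delta v+X\mathcal Rv\ge0$ and $X\ge c\sigma$. Then $v\le C\sigma^2$ over any smaller ball, with $C$ independent of $\epsilon$.*

*Proof.* Take in turn $(k,\chi)=(0,\sigma)$, $(1,\sigma^{3/2})$ and $(\frac32,2\sigma^2-\sigma^{5/2})$. In each case $\mathcal R\sigma^k\le0$ and $\sigma\mathcal R\chi\le-\frac34\sigma^k$. Suppose $v\le C\sigma^k$. For $C''\gg C'\gg C$, the function $C'\sigma^k|y-y_0|^2+C''\chi$ is a supersolution that dominates $v$ on the boundary of a cylinder about $y_0$. Hence $v(\sigma,y_0)\le C''\chi$, which starts the next step. ∎

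Approximate solutions will be built with $\mathbb R^n$ replaced by a closed manifold $S_\kappa$. Fix a rotationally symmetric metric on $S^n$ containing a flat unit ball, and let $S_\kappa$ be its dilation by $1/\kappa$. The parameter $\kappa$ is small, and constants do not depend on it unless indicated.

**Existence.** Mollify $h-m$ radially at scale $\kappa$, cut it off between $|y|=1/(2\kappa)$ and $1/\kappa$, and add back $m$. This gives $h_\kappa\ge m$ on $S_\kappa$ with $\Delta h_\kappa\le C\kappa^3$. We solve (1.2) on $\kappa\le x\le1-\kappa$, with boundary values $h_\kappa$ and $m\sqrt\kappa$.

To do so, write the equation as $\Delta F+F\mathcal RF+F_\sigma^2=0$, and replace the coefficient $F$ by $\max(F,m\sqrt\kappa)$. Any solution lies between the extremes of its boundary data. So (E) and the Leray-Schauder theorem [11, Theorem 11.3] give a solution, and for it the replacement has no effect.

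After division by $x$, equation (1.2) is in divergence form, and Lemma 1 compares $F$ with sub- and supersolutions. This gives
$$m\sqrt{1-x}\le F\le h_\kappa\sqrt{(1-x^2)/(1-\kappa^2)} ,\tag{2.1}$$
the right side being a supersolution because $C\kappa^3-4xh_\kappa^2<0$. Therefore $p=F_x$ is non-positive on both boundaries. It satisfies
$$\Delta p+4\partial_x\big(x\,\partial_x(Fp)\big)=0,\tag{2.2}$$
so $p\le0$ everywhere by Lemma 1.

Put a centre at $y=0$. Near it $h_\kappa\le C/(|y|+\kappa)$, while $F_*^{\nu}\ge\nu/(|y|+x)$ for $\nu\ge\frac12$. Lemma 1 therefore gives, over a fixed ball and for a fixed large $\nu_2$,
$$F\le F_*^{\nu_2}.\tag{2.3}$$

By (2.1), (2.3) and (E), a subsequence converges smoothly on $(0,1)\times\mathbb R^3$ as $\kappa\to0$. Away from the centres, $v=h-F$ obeys $\Delta v+F\mathcal Rv=v_\sigma^2$, so Lemma 2 gives $0\le h-F\le Cx$. The limit has the required boundary values.

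**Smoothness at the bolt.** The bounded function $f=v/x$ satisfies
$$\Delta f+F\Delta_4f=(2f+\sigma f_\sigma)^2,$$
where $\Delta_4$ is the radial Laplacian of an auxiliary $\mathbb R^4$ with radius $\sigma$. On balls of radius $\sigma/2$, (E) controls $F$ at that scale. Linear estimates for $\Delta v+F\mathcal Rv+F_\sigma v_\sigma=0$ then give $|\nabla v|\le C\sigma$ and $|\nabla f|\le C/\sigma$.

Thus $F$ is Lipschitz. Since $\{\sigma=0\}$ has codimension four, $f$ is a $W^{1,2}$ weak solution across it, with bounded right side. So $f\in C^{1,\alpha}$, and Schauder theory makes it smooth. Being radial, it is a smooth function of $(x,y)$. All the bounds depend only on local upper and positive lower bounds for $F$.

Equation (2.2) is now a regular linear elliptic equation on $\mathbb R^2\times\mathbb R^3$ away from the centres. The strong maximum principle gives $F_x<0$, including on the bolt. Hence $L>0$, and (1.1) is smooth when $\psi$ has period $2\pi$.

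**Uniqueness.** Let $F'$ be another positive solution. Put $w=(\pm(F'-F))_+$ and $\tilde w=(F+F')w$. We allow $F'$ to be defined on only part of the open slab, provided $w$ vanishes near the edge of that part, and then extend $w$ by zero. We claim that $w=0$ if $\tilde w\le h^2$ and $\tilde w\to0$ as $x\to0,1$ for almost every $y$.

The difference $F'-F$ solves a linear elliptic equation, so Kato's inequality gives $\Delta w+2x\tilde w_{xx}\ge0$ in distributions. Set
$$I(x)=\int\tilde w\;e^{-\delta\sqrt{1+|y|^2}}\,d^3y .$$
Since $h^2$ is locally integrable, $I$ is continuous on $[0,1]$ and vanishes at both ends. From $w\le\tilde w/(m\sqrt{1-x})$ we obtain
$$I''\ge-\frac{C\delta}{x\sqrt{1-x}}\,I .$$
The Dirichlet Green function of $[0,1]$ with pole $x'$ is at most $x'(1-x')$. Hence $\max I\le C\delta\max I$, and a small $\delta$ proves the claim.

Any solution as in Theorem 1 decreases in $x$, so it is at most $h$. Uniqueness follows. Taking for $F'$ the smeared solution $h\sqrt{1-x}$ gives (1.4). Together with the local estimates, (1.4) gives smooth convergence to the Calabi-Yau.

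**The throat.** Again put a centre, of charge $N$, at $y=0$. For small $\nu_1$ we have $F_*^{\nu_1}\le h$, and $F_*^{\nu_1}<m/\sqrt2$ where $x=\frac12$ or $|y|=1$. The claim just proved gives $F\ge F_*^{\nu_1}$ on $\{x<\frac12,\ |y|<1\}$.

The dilatation $F^\lambda(x,y)=\lambda F(\lambda x,\lambda y)$ preserves (1.2) and fixes every $F_*^\nu$. Combined with a Minkowski dilatation, it is a change of coordinates in (1.1). We have $F_*^{\nu_1}\le F^\lambda\le F_*^{\nu_2}$ on regions that exhaust the half-space as $\lambda\to0$. The local estimates therefore make this family precompact in $C^\infty_{\rm loc}(\{x\ge0\}\setminus\{0\})$.

Its set $\mathcal C$ of limits is compact and invariant under dilatation. Every member equals $F_*^N$ at $x=0$. Let $\nu$ be the least number such that all members lie below $F_*^\nu$. By compactness and invariance, some member touches $F_*^\nu$ at a point with $x+|y|=1$.

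If $x=0$ at that point, then $\nu=N$. Otherwise the strong maximum principle makes the member identically $F_*^\nu$, and again $\nu=N$. The same argument from below gives $\mathcal C=\{F_*^N\}$. This proves Theorem 1.

## 3 The $\mathcal N=1$ M-theory solution and the IIB solution

**The equations.** Write $\omega=LJ$, and let $d_6$ act at fixed $y$. The conditions of [5, §3.5] and [6, §2.4] can be stated together. An $SU(3)$ structure gives a supersymmetric solution if
$$d(L^{3/2}\mathcal H^{-1}\Omega)=0,\qquad d_6(\omega^2/\mathcal H)=0,\qquad d\big[\mathcal H^{1-n/2}\,\tilde\star\, d(\omega/\mathcal H)\big]=0 .\tag{3.1}$$
Here $\tilde\star$ is the Hodge star of $L$ times the internal metric. The last bracket is the magnetic flux, up to sign.

Put $\tau=\log\sigma$, $Y=a_\tau$, $Z=b_\tau$ and $\Gamma=\eta\wedge(a\mathrm{Vol}_H+b\mathrm{Vol}_S)$. For (1.5),
$$\frac\omega{\mathcal H}=\sigma^2\Big(\frac{\mathrm{Vol}_H}Z+\frac{\mathrm{Vol}_S}Y+\frac{d\tau\wedge\eta}X\Big),\qquad\frac{\omega^2}{2\mathcal H}=d_6\Gamma,$$
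$$L^{3/2}\mathcal H^{-1}\Omega=\sigma e^{i\psi}\,e_H\wedge e_S\wedge(d\tau+i\eta).$$
The unit $(1,0)$ forms obey $de_S=iP\wedge e_S$ and $de_H=-iP'\wedge e_H$. So the first two conditions hold identically.

With $Q_a=X\mathcal Ra+a_\sigma^2$ and $Q_b=X\mathcal Rb-b_\sigma^2$, the flux is
$$-\star_ydy^i\wedge d_6\partial_i\Gamma-(-1)^n\,\mathrm{Vol}_y\wedge\eta\wedge(Q_a\mathrm{Vol}_H+Q_b\mathrm{Vol}_S).$$
Its exterior derivative is
$$-\mathrm{Vol}_y\wedge d_6\Big[\eta\wedge\big((\Delta a+Q_a)\mathrm{Vol}_H+(\Delta b+Q_b)\mathrm{Vol}_S\big)\Big],$$
which vanishes by (1.6). The flux density through $S^3\times\mathbb R^n$ at fixed $\sigma$ is proportional to $\Delta b$. Thus $j$ in (1.7) prescribes where the flux of the branes arrives on the singular end.

The system is unchanged when one harmonic function of $y$ is added to both potentials. It is also invariant under
$$(a,b)\mapsto(\lambda/\alpha)^2\,(a,b)(\alpha\sigma,\lambda y).\tag{3.2}$$

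**The two limits.** The Calabi-Yau is $m(a_0,b_0)$, where
$$a_0=2q-q^2,\qquad b_0=q^2,\qquad x=3q^2-2q^3,\qquad0\le q<1 .\tag{3.3}$$
Setting $q=\frac12(1-\sin\xi)$ and $x=\frac34R^2$ gives the metric of [2]. Since $\partial_xa_0=1/(3q)$ and $\partial_xb_0=1/(3-3q)$, we have $\mathcal Ra_0<0<\mathcal Rb_0$.

When $D=0$ we have $b=a-\sigma a_\sigma$, and (1.6) reduces to
$$\Delta a+\sigma a_\sigma a_{\sigma\sigma}=0 .\tag{3.4}$$
This has the following solutions, equal to $g_0$ at $\sigma=0$:
$$\begin{aligned}a_*&=\min_{G>0}\Big[\sigma G+\frac{3N^2}{2G^2}+\frac{y^2G^2}6\Big],&&n=1,\\ a_*&=\min_{G>0}\Big[\sigma G-N\log G+\frac{|y|^2G^2}4\Big]+\frac N2(\log2N-1),&&n=2 .\end{aligned}\tag{3.5}$$
The minimiser is $G=\partial_\sigma a_*$. For $n=1$ it obeys $\sigma G^3+y^2G^4/3=3N^2$. With $F=\sqrt3G$ and $N^2=1/243$, this is the quartic of [2] that defines MN(II).

For $n=2$, put $\sigma G=N\sin^2\theta$, $|y|^2G^2=2N\cos^2\theta$ and $\Upsilon=1+\cos^2\theta$. Then (1.5) becomes MN(III):
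$$\sqrt{N\Upsilon}\Big[ds^2(AdS_3)+ds^2(H^2)+2d\theta^2+\frac{\sin^2\theta}\Upsilon\big(ds^2(S^2)+\eta^2\big)+\frac{2\cos^2\theta}\Upsilon d\varphi^2\Big].$$

**Three consequences of the system.** From now on $G=X/\sigma$ and $W=b_\sigma/\sigma$. Let $\Delta_6=\sigma\partial_\sigma^2+3\partial_\sigma$, the radial Laplacian of $\mathbb R^6$ with radius $r=2\sqrt\sigma$. Subtracting the equations (1.6) gives
$$\Delta X+2x(X^2)_{xx}=-2a_\sigma b_\sigma,\qquad\text{that is,}\qquad\Delta G+\tfrac12\Delta_6(G^2)=-2a_\sigma W .\tag{3.6}$$

Next, $D=Y-X$ and $X_\tau=Y-Z$ give
$$\sigma^2Q_a=XD_\tau+YD-XZ,\qquad\sigma^2Q_b=X(Z_\tau-2Z)-Z^2 .$$
Substitute these into $\sigma^2\Delta D=-(\partial_\tau-3)(\sigma^2Q_a)-\sigma^2Q_b$. The terms without $D$ cancel, leaving
$$\mathcal PD=0,\qquad\mathcal P=\sigma^2\Delta+X\partial_\tau^2+(3Y-4X-Z)\partial_\tau-2(Y+Z).\tag{3.7}$$

Finally, a solution can be compared with any pair that has the convexity of the Calabi-Yau.

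**Lemma 3.** *Let $(a,b)$ solve (1.6) with $X>0$ on a connected domain. Let $(a',b')$ make both left sides of (1.6) non-negative, with $\mathcal Ra'\le0\le\mathcal Rb'$. If $\min(a-a',b-b')$ attains its infimum $\mu$ in the interior, then one of the two differences is identically $\mu$. The analogous statement holds for the maximum when both left sides are non-positive.*

*Proof.* Put $w_1=a-a'-\mu\ge0$ and $w_2=b-b'-\mu\ge0$. Then
$$\Delta w_1+X\mathcal Rw_1+(a+a')_\sigma\,\partial_\sigma w_1+w_1\mathcal Ra'\le w_2\mathcal Ra'\le0,$$
$$\Delta w_2+X\mathcal Rw_2-(b+b')_\sigma\,\partial_\sigma w_2-w_2\mathcal Rb'\le-w_1\mathcal Rb'\le0 .$$
Apply the strong maximum principle to whichever function has a zero. The other case is symmetric. ∎

**Approximate solutions.** Let $g_0^\kappa$ be a radial mollification of $g_0$ at scale $\kappa$. It is subharmonic, and $g_0^\kappa\le g_1-m$ for small $\kappa$. With $z=1-\sigma$, define
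$$\bar a=g_1-\tfrac m6z^{3/2},\qquad\bar b=g_1-mz^{1/2}.$$
We solve (1.6) on $[\epsilon,1-\kappa]\times S_\kappa$, where $0<\epsilon\le\kappa$ will be fixed later, with data
$$(a,b)=(g_0^\kappa+\kappa,\,g_0^\kappa)\ \text{ at }\sigma=\epsilon,\qquad(a,b)=(\bar a,\bar b)\ \text{ at }\sigma=1-\kappa .$$
The actual unknowns are $\hat a=a-g_1$ and $\hat b=b-g_1$. Their problem makes sense on $S_\kappa$, because $j=0$ and $g_1-g_0^\kappa=m$ outside a fixed ball.

Replace the coefficient $X$ by $\max(X,\kappa)$. Multiply $j$ and the data for $\hat a,\hat b$ by a parameter in $[0,1]$. The resulting solutions are bounded a priori:

- Since $j\ge0$, each unknown is at least its boundary minimum.
- A positive maximum of $\hat b-m\sigma$ would give $0\le j-m^2$, which is false.
- At a positive maximum of $\hat a-m(\sigma+2)$ we would have $X\ge2m$. This would give $0\le j-2m^2+m^2$, which is also false.

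So (E) and the Leray-Schauder theorem give a rotationally invariant solution. The difference of the two equations shows that $X$ takes its minimum on the boundary. Hence $X\ge\kappa$, and (1.6) itself holds. The maximum principle also gives $b\ge g_0^\kappa$.

We claim that
$$a\le\bar a,\qquad b\le\bar b .\tag{3.8}$$
Otherwise $\max(a-\bar a,b-\bar b)$ has a positive interior maximum. Write $\bar X=\bar a-\bar b$. If the maximum is attained by $b-\bar b$, then $X\le\bar X$ there, and
$$0\le j+\bar X\bar b_{\sigma\sigma}-\bar b_\sigma^2=j-m^2/24 .$$
If it is attained by $a-\bar a$, then $X\ge\bar X$ there, and
$$0\le j+\bar X\bar a_{\sigma\sigma}+\bar a_\sigma^2=j-m^2\big(\tfrac18-\tfrac z{12}\big).$$
Both contradict (1.7).

These bounds make $a_x$ and $b_x$ non-negative on both boundaries. They solve
$$\Delta p+\partial_x\big(4xXp_x\pm4xp^2\big)=0,\tag{3.9}$$
with the upper sign for $p=a_x$ and the lower for $p=b_x$. Lemma 1, applied to $-p$, gives $Y,Z\ge0$ throughout.

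**Bounds near the source.** Put $\varrho^2=|y|^2+\sigma^{4/(4-n)}$, and work over $|y|\le1$. The upper barriers below are evaluated at $\sigma+\kappa$, so that they dominate the mollified data. They increase with $\sigma$, so this shift only lowers $\mathcal R$ of them.

For $n=1$ we have $\varrho_{yy}\le\frac94\varrho_\sigma^2$ and $\varrho\mathcal R\varrho\le-2\varrho_\sigma^2$. Take $K>\frac94$ so large that $a\le K\varrho$ on the boundary. A positive maximum of $b-K\varrho$ would give $0\le\frac94-K$. At a positive maximum of $a-4K\varrho$ we would then have $X\ge3K\varrho$, giving $0\le\frac94-2K$. Hence $a\le4K\varrho$.

For $n=2$, let $\ell=\frac N2\log(|y|^2+K\sigma^2)$ with $K>2/N$. Then
$$(\Delta\ell,\ \ell_\sigma^2,\ \mathcal R\ell)=\frac{\sigma^2}{(|y|^2+K\sigma^2)^2}\,(2NK,\ N^2K^2,\ -2NK^2).$$
The same two steps give $b\le\ell+C$ and $a\le\ell+C+N$.

For $n=2$ we also need a lower barrier. Take
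$$b_k=\tfrac N2\log(|y|^2+k\sigma^2+\kappa^2)-C',\qquad 0\le k\le1 .$$
Choose $C'$ so that $b_k<b$ on the boundary for all these $k$, and everywhere when $k=0$. At a first interior contact as $k$ increases, the upper bound on $a$ gives $X\le C+\frac N2\log(1/k)$. The equation for $b$ gives $2-2kX-Nk\le0$ at the same point. These are incompatible for $k$ below a fixed $k_0>0$. Hence $b\ge N\log\varrho-C$.

**A lower bound for $X$.** We now know that $b\ge g_1-C$ on $\sigma\ge\frac12$. On that region apply Lemma 3 to the pair $g_1-M(1-a_0,\,1-b_0)$, for which both left sides of (1.6) equal $j$. By (3.3), $1-a_0$ is comparable to $z$, and $1-b_0$ to $z^{1/2}$. For a large fixed $M$ the pair therefore lies below $(a,b)$ on the boundary. So
$$a\ge g_1-Cz,\qquad b\ge g_1-Cz^{1/2}\qquad(\sigma\ge\tfrac12).\tag{3.10}$$

With (3.8), this gives $X\ge\frac m2z^{1/2}$ for $z$ below a fixed constant. By (3.6), $G$ obeys the minimum principle, and $G=\kappa/\epsilon\ge1$ at $\sigma=\epsilon$. Therefore
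$$X\ge c\,\sigma\sqrt{1-\sigma}.\tag{3.11}$$
Estimate (E) now bounds all derivatives locally in $0<\sigma<1$, uniformly in $y$, $\kappa$ and $\epsilon$.

**A bound for $D$.** Rescale by (3.2) with $\alpha=\lambda=\epsilon$, and apply (E) at the inner boundary. This gives $Y\le C_\kappa$ there, with $C_\kappa\geq1$ independent of $\epsilon$. Fix $\epsilon=\kappa/C_\kappa$. Then $-\kappa\le D\le\kappa/\sigma$ at $\sigma=\epsilon$. From (3.7),
$$\mathcal P\sigma^{2/3}=-\big(\tfrac{20}9X+\tfrac83Z\big)\sigma^{2/3},\qquad\mathcal P\sigma^{-1}=-(5D+Z)\sigma^{-1},\qquad\mathcal P1\le0 .$$
The second expression is negative wherever $D>0$. Since $D$ is uniformly bounded at $\sigma=\frac12$, the maximum principle gives
$$-K\sigma^{2/3}-\kappa\le D\le K\sigma^{2/3}+\kappa/\sigma\qquad(\sigma\le\tfrac12).$$

Now let $\kappa\to0$ along a subsequence. We obtain a smooth solution of (1.6) on $(0,1)\times\mathbb R^n$ obeying all the bounds above, with
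$$|D|\le K\sigma^{2/3}\qquad(\sigma\le\tfrac12).\tag{3.12}$$

**Smoothness at the bolt.** Work on $\sigma\le\frac12$, over a ball away from $y=0$, first with the approximate solutions. Lemma 2 and (3.11) give $0\le b-g_0\le C\sigma^2$.

Let $T=\Lambda(r_0^2-|y-y_0|^2)^{-2}$ on a smaller ball of radius $r_0$. At a positive interior maximum of $a-g_0-\kappa-T\,(\sigma-\sigma^2/3)$ we have $X\ge T\,(\sigma-\sigma^2/3)-C\sigma^2$. The equation for $a$ then gives
$$0\le\sigma\big(\Delta T+CT-\tfrac59T^2\big).$$
This is false for large $\Lambda$, and for such $\Lambda$ the barrier also dominates on the boundary.

In the limit, therefore, $G$ lies between positive constants and $\beta=(b-g_0)/\sigma^2$ is bounded. These functions satisfy (3.6) and
$$\Delta\beta+G\Delta_6\beta=W^2,\qquad W=2\beta+\sigma\beta_\sigma,\qquad a_\sigma=G+\sigma(G_\sigma+W).\tag{3.13}$$
Subtract $g_0$, rescale by (3.2) with $\alpha=\lambda^2$, and apply (E), followed by linear estimates for $b-g_0$. This gives $|\nabla G|+|\nabla\beta|\le C/r$ on $\mathbb R^6\times\mathbb R^n$.

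So $W$ and $a_\sigma$ are bounded, and $G,\beta$ are $W^{1,2}$ weak solutions across $r=0$. The De Giorgi-Nash theorem gives $G\in C^\alpha$. Linear theory gives $G\in C^{1,\alpha}$, and then $\beta\in C^{1,\alpha}$. Since $\sigma\partial_\sigma$ is a smooth vector field, Schauder theory makes both functions smooth, and hence smooth in $(\sigma,y)$.

The argument applies equally with $\epsilon=\kappa=0$. Its constants depend only on a local upper bound for $a-g_0$ and a positive local lower bound for $G$.

The strong maximum principle in (3.9) gives $a_\sigma,b_\sigma>0$ for $\sigma>0$. Neither can vanish identically, because $g_1>g_0$. Differentiating the equation for $b$ gives
$$\Delta W+G(\sigma\partial_\sigma^2+2\partial_\sigma)W+(G_\sigma-2W)\sigma W_\sigma-2W^2=0 .$$
This is a regular elliptic equation on $\mathbb R^4\times\mathbb R^n$, so $W>0$ on the bolt too.

In the bracket of (1.5), the $H^2$ coefficient is $Ga_\sigma>0$, and $\mathcal H=Ga_\sigma W>0$. The fibre metric is
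$$W\Big[a_\sigma\Big(dr^2+\frac{r^2}4\eta^2\Big)+G\,\frac{r^2}4ds^2(S^2)\Big].$$
By (3.13), $a_\sigma-G$ is $r^2$ times a smooth function. So the $S^3$ closes smoothly when $\psi$ has period $4\pi$. For the same reason $J$, and with it the flux, is smooth.

**The Calabi-Yau limit.** Translate $(a-g_0,b-g_0)$ to $|y|=\infty$. Our uniform estimates give a compact, translation-invariant set of limits. Each solves (1.6), with boundary values $0$ and $m$ attained uniformly.

Suppose $\max(a-ma_0,\,b-mb_0)$ had a positive supremum over these limits. One of them would attain it at an interior point, and Lemma 3 would contradict the boundary values. The same holds for a negative infimum of the minimum. Every limit is therefore the Calabi-Yau (3.3).

**The throat.** Define
$$(a^\lambda,b^\lambda)=\lambda^{n-2}(a,b)(\lambda^{2-n/2}\sigma,\lambda y),$$
subtracting $N\log\lambda$ from both when $n=2$. This fixes (3.5). Combined with a Minkowski dilatation, it is a change of coordinates in (1.5). We prove convergence as $\lambda\to0$ in four steps.

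*Step 1: growth.* Near the source,
$$c\varrho\le b<a\le C\varrho\quad(n=1),\qquad|a-N\log\varrho|+|b-N\log\varrho|\le C\quad(n=2).\tag{3.14}$$
Only the lower bound for $n=1$ is new. Since $b\ge N|y|$, it suffices to bound $b^\lambda(1,y)$ below for $|y|\le1$.

On the rectangle $|\sigma-1|\le\frac12$, $|y|\le1$, we have $X^\lambda\le C$. Compare $b^\lambda$ with $\delta[1-4(\sigma-1)^2+My^2]$, where $M>8C+8$ and $\delta=\min(1,N/(1+M))$. This function is at most $N|y|$ on the boundary. A negative minimum of the difference would give $0\ge2M\delta-16C\delta-16\delta^2$, which is false. So $b^\lambda(1,y)\ge\delta$.

*Step 2: $D^\lambda\to0$ uniformly on bounded sets.* For $n=2$ this follows from (3.12). For $n=1$ that bound is scale invariant and must be improved.

The equation for $b$ gives $\mathcal Pb+2(Y+Z)b=(3Y-2X)Z$. Hence, for $\Phi=\sigma^{2/3}b^\gamma$ with $0<\gamma<1$,
$$\frac{\mathcal P\Phi}\Phi\le-\frac{20}9X+\Big(3\gamma\frac Yb-\frac83\Big)Z .$$
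By (3.12) and (3.14), $Y=X+D\le Cb$ on a fixed box about the source. So $\mathcal P\Phi<0$ for small $\gamma$. On the outer sides of the box $|D|\le C\Phi$, and $D\to0$ as $\sigma\to0$. Thus $|D|\le C\Phi$ inside, which gives $D^\lambda=O(\lambda^\gamma)$.

*Step 3: $G^\lambda$ is locally bounded below.* Fix a bounded box, on which $a^\lambda\le C_0$. By (3.14), there is a fixed $\sigma_2$ beyond the box with $a^\lambda(\sigma_2,y)\ge C_0+1$. We have
$$G_\sigma=(D-Z)/\sigma^2\le D/\sigma^2,\qquad a_\sigma=G+D/\sigma .$$
By Step 2, for any fixed $\delta>0$ and uniformly on the part $\sigma\ge\delta$ of the box,
$$1\le\int_\sigma^{\sigma_2}a^\lambda_\sigma\,d\sigma\le\sigma_2G^\lambda(\sigma,y)+o(1).$$
So $G^\lambda\ge4\mu$ there for small $\lambda$, where $\mu=1/(8\sigma_2)$ does not depend on $\delta$.

To reach the bolt, take a ball $B_{r_0}(y_0)$ away from $y=0$, and put $\chi=1+\sigma/\delta-2|y-y_0|^2/r_0^2$. Where $\chi>0$ and $\sigma\le\delta$,
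$$\Delta(\mu\chi^2)+\tfrac12\Delta_6(\mu^2\chi^4)\ge\mu\Big[\frac{16(1-2\chi)}{r_0^2}+\frac{6\mu\chi^3}\delta\Big].$$
Since $\chi\le2$, this is non-negative for small $\delta$. Lemma 1 and (3.6), applied in $\mathbb R^6\times\mathbb R^n$, give $G^\lambda\ge\mu\chi_+^2$ on $\sigma\le\delta$. In particular $G^\lambda\ge\mu/4$ there over $B_{r_0/2}(y_0)$.

*Step 4: the limit.* By Steps 1 and 3, the interior and bolt estimates hold uniformly in $\lambda$. The limits form a compact, dilatation-invariant set in $C^\infty_{\rm loc}(\{\sigma\ge0\}\setminus\{0\})$. By Step 2, each limit has $D=0$. It therefore solves (3.4), with $a_\sigma>0$ and boundary value $g_0$.

By (3.14), all limits lie between two members of a strictly ordered family of dilatation-invariant solutions of (3.4). For $n=1$ the family is (3.5) with varying charge. For $n=2$ it is $a_*$ plus a constant. The touching argument at the end of section 2 now shows that every limit is $a_*$. The second potential is then $a_*-\sigma\partial_\sigma a_*$. This proves Theorem 2.

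## 4 The fate of the singularity

Parts (i) and (ii) of Theorem 3 come from one averaging argument. Let $X\ge0$ satisfy
$$\Delta X+2x(X^2)_{xx}\le0$$
for $x_0\le x\le x_2$ and all large $|y|$, where $0<x_0<x_1<x_2$. Suppose $X\to X_0(x)$ uniformly on $[x_0,x_1]$ as $|y|\to\infty$. We claim that the secant line of $X_0^2$ through $x_0$ and $x_1$ is non-negative at $x_2$.

Take a smooth $\zeta$ supported in $1<|y|<2$ with $\int\zeta^4=1$, and set
$$I_R(x)=R^{-n}\int X^2\,\zeta(y/R)^4\,d^ny .$$
Integration by parts and the Cauchy-Schwarz inequality give $I_R''\le CR^{-2}I_R^{1/2}$. On $[x_1,x_2]$, therefore, $I_R$ exceeds its own secant line by at most $CR^{-2}(\max I_R)^{1/2}$. It follows that $\max I_R$ stays bounded. Since $I_R(x_2)\ge0$, letting $R\to\infty$ proves the claim.

For (i), suppose the metric is complete, and follow a radial line from the bolt at fixed large $|y|$. By Hölder's inequality, its length up to $\sigma_*$ is
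$$\int_0^{\sigma_*}\Big(\frac{|F_\sigma|}{2\sigma\sqrt F}\Big)^{1/3}d\sigma\le\big(2\sqrt{F(0,y)}\big)^{1/3}(2\sigma_*)^{1/3}.$$
This is finite, so the line cannot leave the domain at finite $\sigma_*$. The claim then applies to $F$ with $x_2$ arbitrarily large. But the secant line is $m^2(1-x)$, which is negative for $x>1$. This is a contradiction.

For (ii), the required inequality is (3.6). By (3.3), $X_0^2=4m^2q^2(1-q)^2$ vanishes at $x=1$ with slope $-4m^2/3$. Secants taken close enough to $x=1$ are thus negative at any given $x_2>1$, contradicting the claim.

For (iii), the two-fold case is the length estimate above. In the three-fold case, the radial line element near $\sigma=1$ is comparable to $(a_\sigma b_\sigma)^{1/3}X^{-1/6}d\sigma$ for $n=1$, and to $(a_\sigma b_\sigma)^{1/4}X^{-1/4}d\sigma$ for $n=2$. The functions $a_\sigma$ and $b_\sigma$ are integrable there, and so is $X^{-1/2}$ by (3.11). Hölder's inequality gives a finite length. This proves Theorem 3.

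## 5 Conclusions and outlook

The pairings proposed in [2] are realised by solutions of supergravity: each of the three Maldacena-Nuñez geometries is the throat of a solution with the predicted Calabi-Yau asymptotics. The geometry differs from the one anticipated. The horizon replaces the bolt, which is the calibrated cycle, while the singular end stays at finite distance. This suggests regarding the metrics of [2] as models of a neighbourhood of the wrapped curve.

Several questions remain open. The solutions have not been found in closed form. For the three-folds we have not proved uniqueness at fixed $j$, we do not know how far (1.7) can be relaxed, and Theorem 3 excludes only continuation to a larger slab.

It is also natural to try the method on the other pairs of [6, 7]. The first thing to look for in each case is an analogue of (3.7): a maximum principle for the quantity that separates the $AdS$ solution from the special holonomy metric.

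## References

[1] J. Maldacena and C. Nuñez, *Supergravity description of field theories on curved manifolds and a no go theorem*, hep-th/0007018.

[2] O. A. P. Mac Conamhna, *Inverting geometric transitions: explicit Calabi-Yau metrics for the Maldacena-Nuñez solutions*, arXiv:0706.1795.

[3] A. Fayyazuddin and D. J. Smith, *Localized intersections of M5-branes and four-dimensional superconformal field theories*, hep-th/9902210.

[4] B. Brinne, A. Fayyazuddin, T. Z. Husain and D. J. Smith, *N=1 M5-brane geometries*, hep-th/0012194.

[5] J. P. Gauntlett, O. A. P. Mac Conamhna, T. Mateos and D. Waldram, *AdS spacetimes from wrapped M5 branes*, hep-th/0605146.

[6] J. P. Gauntlett and O. A. P. Mac Conamhna, *AdS spacetimes from wrapped D3-branes*, arXiv:0707.3105.

[7] O. A. P. Mac Conamhna, *Spacetime singularity resolution by M-theory fivebranes: calibrated geometry, Anti-de Sitter solutions and special holonomy metrics*, arXiv:0708.2568.

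[8] M. T. Anderson, C. Beem, N. Bobev and L. Rastelli, *Holographic uniformization*, arXiv:1109.3724.

[9] O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396; *Brane webs and 1/4-BPS geometries*, arXiv:0802.0735.

[10] L. Foscolo and M. Garcia-Fernandez, *Cohomogeneity one solutions of the IIB system*, arXiv:2609.28280.

[11] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd edition, Springer (1983).

[12] N. S. Trudinger, *Local estimates for subsolutions and supersolutions of general second order elliptic quasilinear equations*, Invent. Math. 61 (1980) 67.

[13] L. Nirenberg, *An extended interpolation inequality*, Ann. Scuola Norm. Sup. Pisa 20 (1966) 733.
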